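\documentclass[12pt,letterpaper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}

\title{Sampling Formulas for the Bolthausen-Sznitman Coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We obtain the analogue of the Ewens sampling formula for the Bolthausen-Sznitman coalescent. The probability of an allelic partition with $k$ alleles is a $k$-fold integral, whatever the sample size, in which each allele contributes one factor built from a single special function. The law of the number of alleles and the expected allele frequency spectrum follow by quadratures. We prove that no formula of hypergeometric type, like that of Ewens, exists. For the infinite sites model we show that the likelihood factorizes along the gene tree. It can be evaluated exactly in polynomial time for gene trees of bounded degree, and in subexponential time for all data. The proofs start from the construction of the coalescent by cutting a random recursive tree.
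\end{abstract}

\section{Introduction}

The Bolthausen-Sznitman coalescent \cite{BS} describes the genealogy of populations in which rare individuals leave very large families, as happens under rapid adaptation \cite{NH,Sch}. To fit it to data by likelihood one needs its \textit{sampling distribution}. This is the law of the pattern seen in $n$ individuals when neutral mutations fall on their genealogical tree at rate $\theta>0$ per unit length.

In the infinite alleles model one records only which individuals have the same type. Let $p(n_1,\dots,n_k)$ be the probability that this \textit{allelic partition} equals a given partition of $[n]=\{1,\dots,n\}$ with blocks of sizes $n_1,\dots,n_k$. For Kingman's coalescent the answer is the formula of Ewens \cite{Ew},
\[
\frac{(2\theta)^k\,(n_1-1)!\cdots(n_k-1)!}{2\theta(2\theta+1)\cdots(2\theta+n-1)}.
\]
Finding its counterpart for coalescents with multiple collisions is a long-standing problem. M\"ohle \cite{Mo} gave a recursion valid for all of them, but to our knowledge it has been solved only for Kingman's coalescent and for the degenerate star-shaped one; see \cite[Section 1.2]{BG}. In the infinite sites model, where one records the carriers of every mutation, no closed formula is known even for Kingman's coalescent.

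In this work we solve both problems for the Bolthausen-Sznitman coalescent. Everything is expressed through
\begin{equation}\label{eq:w}
w(z)=\theta z-(1-z)\log(1-z)
\end{equation}
and the function $\varphi_t(z)$ defined for $0<z<1$ by
\begin{equation}\label{eq:phi}
\int_{\varphi_t(z)}^{z}\frac{dr}{w(r)}=t,
\qquad\text{that is,}\qquad
\partial_t\varphi_t=-w(\varphi_t),\quad \varphi_0(z)=z.
\end{equation}
Write $[z^b]$ for the coefficient of $z^b$. For $s_1<\dots<s_\ell<t$ put
\begin{equation}\label{eq:h}
\begin{split}
h_b(s_1,\dots,s_\ell;t)&=b!\,[z^b]\,\D_{s_1}\cdots\D_{s_\ell}\,\varphi_t(z),\\
\D_s&=\frac{\varphi_s(z)\,w(z)}{w(\varphi_s(z))}\,\frac{\partial}{\partial z},
\end{split}
\end{equation}
and extend $h_b$ symmetrically in $s_1,\dots,s_\ell$. The sampling formula reads
\begin{equation}\label{eq:main}
p(n_1,\dots,n_k)=\frac{\theta^k}{(n-1)!}\sum_{\tau}\int_{\Delta_\tau}
e^{\max_i t_i}\prod_{i=1}^k h_{n_i}\big((t_j)_{j\to i};\,t_i\big)\,dt_1\cdots dt_k .
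\end{equation}
Here $\tau$ runs over the rooted trees with vertex set $[k]$, the notation $j\to i$ means that $j$ is a child of $i$, and $\Delta_\tau$ is the set of $t\in(0,\infty)^k$ with $t_j<t_i$ whenever $j\to i$. The number of integrations does not depend on $n$, and each $n_i$ enters the integrand through one factor.

Summing \eqref{eq:main} we obtain the law of the number of alleles and the expected allele frequency spectrum. For instance, the probability $p(n)$ of a monomorphic sample is given by
\begin{equation}\label{eq:mono}
\sum_{n\ge1}p(n)z^{n-1}=\frac{\theta}{w(z)}\int_0^z\exp\Big(\int_y^z\frac{dr}{w(r)}\Big)\,dy .
\end{equation}
It is of order $n^{-2}$ for every $\theta$, whereas Ewens' formula gives the order $n^{-2\theta}$. Formula \eqref{eq:main} is less simple than that of Ewens, and some loss of simplicity is unavoidable. We prove that the sequence $p(n)$ satisfies no linear recurrence with polynomial coefficients, which rules out any formula of hypergeometric type.

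For the infinite sites model we show that the likelihood is computed by one pass through the gene tree, from the leaves to the root, with the genealogy integrated out exactly. Let $\sigma$ be the number of individuals plus the number of segregating sites. The cost is polynomial in $\sigma$ if the degrees of the gene tree are bounded, and it is at most
\[
\exp\big(O(\sigma^{2/3}\log^{1/3}\sigma)\big)
\]
for all data. We do not obtain a polynomial bound for all data, and we do not treat other coalescents.

Earlier results on the allelic partition are mostly structural or asymptotic. Dong, Gnedin and Pitman \cite{DGP} described it by a coalescent with freeze, which we use below. Albuquerque, Mac\^edo and Ospina \cite{AMO} recently studied sufficiency and the Gibbs property given the number of alleles. Laws of large numbers for the allele frequency spectrum were proved in \cite{BG} for the Bolthausen-Sznitman coalescent and in \cite{BBS,BBL} for coalescents that come down from infinity. The exact results closest to ours concern one-dimensional recursions for the Bolthausen-Sznitman coalescent, solved through first order differential equations for generating functions. This was done in \cite{DIMR} for the total length and in \cite{CM} for models with two types. Our Theorem \ref{th:K} is close in spirit to those computations; the new point is to handle any number of alleles.

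For infinite sites data, the recursion of Ethier and Griffiths \cite{EG} was extended to multiple collisions by Birkner and Blath \cite{BB}. These recursions run through all ancestral configurations of the sample, and there can be exponentially many even for binary gene trees. They are therefore solved exactly only for moderate data sets \cite{Wu}, and otherwise estimated by importance sampling \cite{GT,BBSt}.

Our method comes from the work of Kersting, Siri-J\'egousse and Wences \cite{KSW} on the Site Frequency Spectrum. In the random recursive tree of Goldschmidt and Martin \cite{GM}, they translate the presence of two given blocks at two given times into separate conditions on the parent and the clock of each node. The probability is then a product, which they integrate over time. We do the same for all blocks at all times and then insert the mutations. The product form obtained before inserting mutations is not new. It is equivalent to the finite-dimensional distributions in \cite{BS,Pi}, and it reflects the branching structure found in \cite{BLG,Bas}. What we add is that it survives mutation in a usable form.

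Section \ref{sec:prelim} contains the tree construction and two first consequences. The results on the allelic partition are stated in Section \ref{sec:alleles}, and those on the infinite sites model in Section \ref{sec:sites}. Section \ref{sec:comp} explains how the formulas are evaluated. Sections \ref{sec:proofs3} and \ref{sec:proofs4} contain the remaining proofs.

\section{Preliminaries}\label{sec:prelim}

Let $T$ be a Random Recursive Tree (RRT) on $[n]$. Each node $j\ge2$ picks its parent uniformly in $[j-1]$ and carries a standard exponential clock $E_j$, all independently. At time $0$ node $j$ holds the block $\{j\}$. When the clock of a node that is still present rings, this node and all its remaining descendants are deleted, and their blocks are added to the block of its parent. By \cite{GM}, the blocks held by the remaining nodes form the Bolthausen-Sznitman $n$-coalescent. Each remaining node is the least element of its block.

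\subsection{Density of the genealogical forest}

The history of the coalescent up to time $t$ is a forest $F$ of height $t$. Its leaves are the elements of $[n]$, at height $0$. Each merger is a vertex $v$ at a height $t_v<t$, with $c_v\ge2$ unordered children, and each tree is prolonged by a stem up to height $t$. Let $N_F(s)$ be the number of lineages at height $s$, and put
\[
L(F)=\int_0^tN_F(s)\,ds,\qquad \kappa(F)=\prod_v(c_v-2)! .
\]
We write $dF$ for counting measure on the leaf-labeled shapes times Lebesgue measure on the heights $t_v$.

\begin{lemma}\label{le:forest}
The history up to time $t$ has the law
\[
\frac{(r-1)!}{(n-1)!}\,\kappa(F)\,e^{t-L(F)}\,dF,
\]
where $r$ is the number of trees of $F$.
\end{lemma}

\begin{proof}
We may assume that the heights $t_v$ are distinct. For a merger $v$ let $a_1<\dots<a_c$ be the least elements of the merging blocks. The nodes $a_2,\dots,a_c$ have to be deleted at time $t_v$, and we call $t_v$ their deletion time. Let $1=b_1<\dots<b_r$ be the least elements of the final blocks, and give them deletion time $\infty$. Every node thus receives exactly one deletion time. We claim that $T$ and its clocks produce $F$ if and only if the following conditions hold.
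\begin{itemize}
\item[(a)] For each merger $v$, the parent of $a_2$ is $a_1$ and $E_{a_2}=t_v$. For $l\ge3$ the parent of $a_l$ lies in $\{a_2,\dots,a_{l-1}\}$ and $E_{a_l}>t_v$.
\item[(b)] For $l\ge2$ the parent of $b_l$ lies in $\{b_1,\dots,b_{l-1}\}$ and $E_{b_l}>t$.
\end{itemize}
They are necessary, because the parent of a remaining node remains, and a merger deletes one node together with its remaining descendants.

Conversely, under (a) and (b) no node has a later deletion time than its parent. Suppose that the mergers below $t_v$ have occurred as prescribed. The remaining nodes are then those with deletion time at least $t_v$, and the first of their clocks to ring is $E_{a_2}$. A remaining descendant of $a_2$ has deletion time both at least and at most $t_v$, so these descendants are exactly $a_3,\dots,a_c$. Hence $v$ occurs as prescribed. By (b), nothing happens between the last merger and $t$.

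There are $(r-1)!\,\kappa(F)$ choices of parents satisfying (a) and (b), each of probability $1/(n-1)!$. The clocks contribute the density $\exp(-\sum_v(c_v-1)t_v-(r-1)t)$. It remains to note that $L(F)=rt+\sum_v(c_v-1)t_v$.
\end{proof}

\subsection{Trees without mutations}

A tree of length $L$ is free of mutations with probability $e^{-\theta L}$. In view of Lemma \ref{le:forest} we give it the weight
\[
W(F)=\kappa(F)\,e^{-(1+\theta)L(F)} .
\]
Let $\cT_{b,t}$ be the set of single trees of height $t$ with leaf set $[b]$. We shall use the notation
\begin{equation}\label{eq:QJ}
\begin{split}
Q(u)&=\sum_{c\ge2}\frac{u^c}{c(c-1)}=(1+\theta)u-w(u),\\
(Jg)(t)&=\int_0^te^{-(1+\theta)(t-s)}g(s)\,ds .
\end{split}
\end{equation}

\begin{lemma}\label{le:flow}
(i) For a continuous function $\gamma$, the power series
\[
\psi_t(z)=\sum_{b\ge1}\frac{z^b}{b!}\int_{\cT_{b,t}}W(F)\exp\Big(\int_0^t\gamma(s)N_F(s)\,ds\Big)\,dF
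\]
is the solution of $\partial_t\psi_t=-w(\psi_t)+\gamma(t)\psi_t$ with $\psi_0=z$. The same holds, coefficient by coefficient, if $\gamma$ is a formal power series in further variables with no constant term.

(ii) The function defined in \eqref{eq:h} satisfies
\begin{equation}\label{eq:hint}
h_b(s_1,\dots,s_\ell;t)=\int_{\cT_{b,t}}W(F)\,N_F(s_1)\cdots N_F(s_\ell)\,dF .
\end{equation}
\end{lemma}

\begin{proof}
A tree is either a single lineage, or it has a highest merger, at some height $s$, which joins an unordered set of $c\ge2$ trees of height $s$. The stem above $s$ has the weight $\eta(s,t)=\exp\int_s^t(\gamma(r)-1-\theta)\,dr$. Therefore
\[
\psi_t=z\,\eta(0,t)+\int_0^t\eta(s,t)\sum_{c\ge2}(c-2)!\,\frac{\psi_s^c}{c!}\,ds .
\]
The sum equals $Q(\psi_s)$, and differentiation gives (i). In particular $\psi_t=\varphi_t$ for $\gamma=0$.

Cutting a tree at height $s$ produces $N_F(s)$ trees of height $s$, which are the leaves of a tree of height $t-s$. The weight $W$ is multiplicative under this operation. So the exponential generating function of the weights $W(F)\prod_ly_l^{N_F(s_l)}$ is
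\[
\varphi_{t-s_\ell}\Big(y_\ell\,\varphi_{s_\ell-s_{\ell-1}}\big(\cdots y_2\,\varphi_{s_2-s_1}(y_1\varphi_{s_1}(z))\cdots\big)\Big).
\]
It has the form $G(y_1\varphi_{s_1}(z))$. Differentiating $\varphi_s\circ\varphi_r=\varphi_{s+r}$ at $r=0$ gives $w(z)\,\partial_z\varphi_s(z)=w(\varphi_s(z))$. Hence the derivative in $y_1$ at $y_1=1$ is
\[
\varphi_{s_1}G'(\varphi_{s_1})=\D_{s_1}(G\circ\varphi_{s_1}).
\]
Since $G\circ\varphi_{s_1}$ is the same expression without the cut at $s_1$, induction on $\ell$ proves (ii).
\end{proof}

For $\theta=0$ we have $\varphi_t(z)=1-(1-z)^{p}$ with $p=e^{-t}$. Then $h_b(t)=p\,\Gamma(b-p)/\Gamma(1-p)$, which is the Gamma factor appearing in \cite{KSW}. For $\theta>0$ the coefficients are nonnegative and smaller, so the series $\varphi_t(z)$ converges for $|z|<1$.

\section{The Allelic Partition}\label{sec:alleles}

We prolong the genealogy above its root, so that every allele is founded by a mutation. The height of this mutation is the \textit{age} of the allele.

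\begin{theorem}\label{th:main}
Formula \eqref{eq:main} holds for all $\theta>0$, $k\ge1$ and $n_1,\dots,n_k\ge1$. Moreover, if the integration is omitted, its right side is the joint density of the allelic partition and the ages $t_1,\dots,t_k$.
\end{theorem}

Since $w(z)\,\partial_z\varphi_s=w(\varphi_s)$, the function $\D_{s_1}\cdots\D_{s_\ell}\varphi_t$ is an elementary function of $\varphi_{s_1},\dots,\varphi_{s_\ell},\varphi_t$. For example, $\D_s\varphi_t=\varphi_s\,w(\varphi_t)/w(\varphi_s)$. As a check, write $a=1+\theta$. Then $h_1(t)=h_1(s;t)=e^{-at}$ and
\[
h_2(t)=\frac{e^{-at}-e^{-2at}}{a},\qquad
h_2(s;t)=\frac{e^{-at}\,(1+e^{-as}-2e^{-at})}{a}.
\]
Formula \eqref{eq:main} gives $p(2)=1/(1+2\theta)$ and $p(2,1)=2\theta/((1+2\theta)(2+3\theta))$, in agreement with the recursion of \cite{Mo}.

Let $A_{n,b}$ be the number of alleles carried by exactly $b$ of the $n$ individuals. The sum over trees can be carried out once and for all.

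\begin{theorem}\label{th:gf}
Let $x_1,x_2,\dots$ be formal variables, and let $\psi_t(z)$ be the unique formal solution of
\begin{equation}\label{eq:psi}
\partial_t\psi_t=-w(\psi_t)+\theta\,m(t)\,\psi_t,\qquad\psi_0=z,\qquad
m(t)=\sum_{b\ge1}x_b\,[z^b]\psi_t .
\end{equation}
Then
\begin{equation}\label{eq:gf}
\sum_{n\ge1}\frac1n\,\E\Big[\prod_{b\ge1}x_b^{A_{n,b}}\Big]=\theta\int_0^\infty e^t\,m(t)\,dt .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:compA}
The probability that $A_{n,b}=a_b$ for all $b$ can be computed exactly with $n^{O(1)}\prod_b(a_b+1)^2$ arithmetic operations. This is polynomial in $n$ when the number of distinct allele sizes is bounded.
\end{corollary}

By comparison, for $a$ alleles of size $b$ each, M\"ohle's recursion visits every nonempty partition that fits in an $a\times b$ box. There are $\binom{a+b}{a}-1$ of them.

We turn to the number of alleles $K_n$. For $0\le x<1$ define
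\begin{equation}\label{eq:R}
\begin{split}
w_x(z)&=w(z)-\theta xz^2,\\
R_x(z)&=\frac{\theta}{w_x(z)}\int_0^z\exp\Big(\int_y^z\frac{dr}{w_x(r)}\Big)\,dy .
\end{split}
\end{equation}

\begin{theorem}\label{th:K}
For $0\le x<1$ and $0<z<1$,
\[
\sum_{n\ge1}\E\big[x^{K_n-1}\big]z^{n-1}=R_x(z).
\]
The case $x=0$ is \eqref{eq:mono}.
\end{theorem}

We extend \eqref{eq:R} to all real $z>0$ by setting $w(1)=\theta$ and
\[
w(z)=\theta z+(z-1)\big(\log(z-1)-i\pi\big)\qquad\text{for }z>1 .
\]
The next result gives the counterparts of the frequency spectrum of Kimura and Crow \cite{KC} and of Wright's Beta equilibrium.

\begin{corollary}\label{cor:spec}
(i) For $1\le b\le n$,
\[
\E[A_{n,b}]=\binom nb\int_0^1u^b(1-u)^{n-b}\,\Phi(u)\,du,
\qquad \Phi(u)=\frac{\im R_0(1/u)}{\pi u^2}.
\]
(ii) We have $\Phi(u)\sim c\,(1-u)$ as $u\uparrow1$ and $p(n)\sim c\,n^{-2}$ as $n\to\infty$, where
\[
c=\frac1\theta\int_0^1\exp\Big(\int_y^1\frac{dr}{w(r)}\Big)\,dy .
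\]
(iii) Suppose that there are two types, and that each mutation produces the first one with probability $x\in(0,1)$, whatever the type of the parent. Then the equilibrium frequency of the first type has the density $x\,\im R_x(1/u)/(\pi u^2)$ on $(0,1)$, and no atoms.
\end{corollary}

Thus the expected allele frequency spectrum vanishes at frequency $1$ for every $\theta$, although the expected Site Frequency Spectrum diverges there \cite{KSW}. Our last result limits how far the sampling formula can be simplified.

\begin{theorem}\label{th:nonhol}
Let $\theta>0$. There are no polynomials $P_0,\dots,P_r$, not all zero, such that $\sum_{j=0}^rP_j(n)\,p(n+j)=0$ for all large $n$.
\end{theorem}

For Kingman's coalescent and for the star-shaped coalescent, $p(n)$ satisfies such a recurrence of order one. More generally, by \cite{WZ}, a terminating sum of proper hypergeometric terms over a fixed number of indices satisfies such a recurrence. No formula of that kind exists for the Bolthausen-Sznitman coalescent.

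\section{The Likelihood in the Infinite Sites Model}\label{sec:sites}

Let $n\ge2$. For a nonempty proper subset $B$ of $[n]$, let $M_B$ be the number of mutations whose set of carriers is exactly $B$. The data are the family $M=(M_B)$, with ancestral states assumed known. The versions with unlabeled individuals or ordered sites differ only by combinatorial factors.

Put $\sigma=n+\sum_BM_B$, and afterwards set $M_{[n]}=1$ by convention. Let $\cB=\{B:M_B\ge1\}$. Any two members of $\cB$ must be nested or disjoint, since otherwise the likelihood is zero. So $\cB$ is a tree under inclusion, the \textit{gene tree}. The set $\cC(B)$ of children of $B$ consists of the maximal members of $\cB$ strictly contained in $B$. Let $n_B$ be the number of elements of $B$ that lie in no child.

We attach a function $g_B$ to each $B\in\cB$, starting from the minimal sets. Given the functions $g_C$ of the children, let $u_t$ be the formal power series in $z$ and $(\eps_C)_{C\in\cC(B)}$ which solves
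\begin{equation}\label{eq:u}
\partial_tu_t=-w(u_t)+\sum_{C\in\cC(B)}\eps_C\,g_C(t),\qquad u_0=z .
\end{equation}
With $J$ as in \eqref{eq:QJ}, put
\begin{equation}\label{eq:g}
q_B(t)=n_B!\,\Big[z^{n_B}\prod_{C\in\cC(B)}\eps_C\Big]u_t,
\qquad g_B=\theta^{M_B}J^{M_B-1}q_B .
\end{equation}

\begin{theorem}\label{th:sites}
The probability of the data $M$ equals
\[
\frac1{(n-1)!}\int_0^\infty e^t\,g_{[n]}(t)\,dt .
\]
\end{theorem}

This is a pruning scheme in the sense of Felsenstein \cite{Fe}, except that it runs on the observed gene tree and integrates over the unknown genealogy. For two individuals and one mutation, carried by the first, it gives $\theta/(1+2\theta)^2$, as it should.

\begin{corollary}\label{cor:compS}
The probability of the data can be computed exactly with

(i) $4^d\sigma^{O(1)}$ arithmetic operations, if every vertex of the gene tree has at most $d$ children;

(ii) $\exp\big(O(\sigma^{2/3}\log^{1/3}\sigma)\big)$ arithmetic operations in all cases.
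\end{corollary}

\begin{remark}
Take $n/2$ pairs of identical sequences, hung one after another along a path, with one mutation above each pair and one on each edge of the path. Here $d=2$ and $\sigma\le2n$, so (i) is polynomial in $n$. In an ancestral configuration each pair may or may not have merged. The recursion of \cite{BB} therefore visits at least $2^{n/2-1}$ non-isomorphic states.
\end{remark}

\section{The computations}\label{sec:comp}

Here we deduce Corollaries \ref{cor:compA} and \ref{cor:compS} from Theorems \ref{th:gf} and \ref{th:sites}. Let $\cE_j$ be the linear span of the functions $t^ae^{-b(1+\theta)t}$ with $0\le a\le j$ and $1\le b\le j$. Let $\cE_j'$ be the subspace spanned by those with $b\ge2$. Then
\begin{equation}\label{eq:closure}
\cE_i\cdot\cE_j\subset\cE_{i+j}',\qquad J\cE_j'\subset\cE_j,\qquad J\cE_j\subset\cE_{j+1}.
\end{equation}
In these bases, products and the operator $J$ cost polynomially many operations. The final integrations use
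\[
\int_0^\infty e^t\,t^ae^{-b(1+\theta)t}\,dt=\frac{a!}{(b(1+\theta)-1)^{a+1}} .
\]

We begin with the infinite alleles model. Equation \eqref{eq:psi} is equivalent to
\[
\psi=ze^{-(1+\theta)t}+J\big(Q(\psi)+\theta m\psi\big).
\]
Give $z$ the weight $1$ and $x_b$ the weight $b$. The coefficient of a monomial of weight $j$ in $Q(\psi)+\theta m\psi$ is a combination of products of at least two coefficients of $\psi$, whose weights are positive and add up to $j$. So the coefficients of $\psi$ are determined one after another, which proves the uniqueness asserted in Theorem \ref{th:gf}. By induction, a coefficient of weight $j$ is a polynomial in $e^{-(1+\theta)t}$ of degree at most $j$, with no constant term.

By \eqref{eq:gf}, the probability in Corollary \ref{cor:compA} is $n\theta\int_0^\infty e^t\,[\prod_bx_b^{a_b}]m(t)\,dt$. To compute it we need only the monomials $z^l\prod_bx_b^{\alpha_b}$ with $l\le n$ and $\alpha_b\le a_b$. There are at most $n\prod_b(a_b+1)$ of them, and their weights are at most $2n$. We store their coefficients in $\psi,\psi^2,\dots,\psi^n$ and $m\psi$. Each of these series requires at most one product for each pair of monomials. This proves Corollary \ref{cor:compA}.

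For the infinite sites model put $\sigma_B=|B|+\sum_{C\subseteq B}M_C$. We claim that $g_B\in\cE_{\sigma_B-1}$. Assume this for the children of $B$, and write \eqref{eq:u} as
\begin{equation}\label{eq:uint}
u=ze^{-(1+\theta)t}+J\Big(Q(u)+\sum_C\eps_Cg_C\Big).
\end{equation}
Give $z$ the weight $1$ and $\eps_C$ the weight $\sigma_C$. By \eqref{eq:closure} and induction, a coefficient of $u$ of weight $j$ lies in $\cE_j$. Since $n_B+\sum_C\sigma_C=\sigma_B-M_B$, we get $q_B\in\cE_{\sigma_B-M_B}$, and the claim follows from \eqref{eq:g}.

To compute $q_B$ we need only the monomials dividing $z^{n_B}\prod_C\eps_C$, and there are at most $(n+1)2^d$ of them. Proceeding as before at each of the at most $2n$ vertices, we obtain Corollary \ref{cor:compS} (i).

For (ii) we adapt Barvinok's method \cite{Bar} for permanents of matrices of low rank. Fix an integer $L\ge1$, and call a child $C$ small if $\sigma_C\le L$ and large otherwise. There are at most $\sigma/L$ large children. Let $e_1,\dots,e_r$, with $r=L(L+1)$, be the basis of $\cE_L$, and write $g_C=\sum_lc_{C,l}\,e_l$ for each small child.

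Now solve \eqref{eq:uint} with the sum over small children replaced by $\sum_ly_le_l$, where the $y_l$ are new variables of weight $L+1$. We keep the monomials of degree at most $n$ in $z$ and in each $y_l$, and of degree at most one in each large $\eps_C$. There are at most $2^{\sigma/L}(n+1)^{r+1}$ of them, and for $L\le\sigma$ their weights are polynomial in $\sigma$.

The original series is recovered by substituting $y_l=\sum_{C\text{ small}}c_{C,l}\,\eps_C$. After this substitution, the coefficient of $\prod_{C\text{ small}}\eps_C$ in $y_1^{\alpha_1}\cdots y_r^{\alpha_r}$ equals
\[
\alpha_1!\cdots\alpha_r!\;[y_1^{\alpha_1}\cdots y_r^{\alpha_r}]\prod_{C\text{ small}}\Big(\sum_lc_{C,l}\,y_l\Big).
\]
The last product has at most $(n+1)^r$ monomials and is expanded one factor at a time. The total cost is thus $\exp(O(\sigma/L+L^2\log\sigma))$. Taking $L=\lceil(\sigma/\log\sigma)^{1/3}\rceil$ proves (ii).

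\section{Proofs of Section \ref{sec:alleles}}\label{sec:proofs3}

We use the following description of the allelic partition \cite{DGP}; see also \cite[Section 2]{BG}. All blocks start as active singletons. The active blocks merge as a Bolthausen-Sznitman coalescent, and each of them freezes at rate $\theta$ and then takes no further part. The frozen blocks are the alleles, and the freezing times are their ages.

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix a partition $B_1,\dots,B_k$ of $[n]$ with $|B_i|=n_i$. A history that ends with this partition consists of ages $t_1,\dots,t_k$ and, for each $i$, a tree $F_i$ of height $t_i$ with leaf set $B_i$. We compute its density.

Let $t_{(1)}<\dots<t_{(k)}$ be the ordered ages and $t_{(0)}=0$. Let $b_j$ be the number of active blocks just after $t_{(j-1)}$, and $r_j$ their number just before $t_{(j)}$. Then
\[
b_1=n,\qquad b_{j+1}=r_j-1,\qquad r_k=1 .
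\]
Let $F^{(j)}$ be the part of the history between these two times. We apply Lemma \ref{le:forest} to $F^{(j)}$. We multiply by the probability $e^{-\theta L(F^{(j)})}$ that nothing freezes in between, and by the rate $\theta$ at which the prescribed block freezes at $t_{(j)}$. This period therefore contributes
\[
\theta\,\frac{(r_j-1)!}{(b_j-1)!}\,e^{t_{(j)}-t_{(j-1)}}\,W(F^{(j)}).
\]
By the Markov property the density is the product of these $k$ factors. The factorials telescope:
\[
\prod_{j=1}^k\frac{(r_j-1)!}{(b_j-1)!}=\frac1{(n-1)!}\prod_{j=1}^{k-1}(r_j-1).
\]
The weights $W$ regroup allele by allele. Also, $r_j-1$ is the number of lineages at time $t_{(j)}$ that belong to older alleles. So the density with respect to $\prod_idt_i\,dF_i$ is
\[
\frac{\theta^k}{(n-1)!}\,e^{\max_it_i}\prod_{i=1}^kW(F_i)
\prod_{j:\,t_j<\max_it_i}\ \sum_{i:\,t_i>t_j}N_{F_i}(t_j).
\]

Expanding the last product amounts to choosing an older allele $i$ for every allele $j$ except the oldest. Such choices correspond one to one to the rooted trees $\tau$ on $[k]$ with $t\in\Delta_\tau$. The term of $\tau$ is $\prod_i\prod_{j\to i}N_{F_i}(t_j)$, so the integrals over $F_1,\dots,F_k$ separate. By \eqref{eq:hint} the integral over $F_i$ is $h_{n_i}((t_j)_{j\to i};t_i)$. This gives the joint density of the partition and the ages, and integration over the ages gives \eqref{eq:main}.
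\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gf}]
There are $n!/\prod_in_i!$ ordered partitions of $[n]$ with block sizes $n_1,\dots,n_k$. The left side of \eqref{eq:gf} is therefore
\[
\sum_{k\ge1}\frac1{k!}\sum_{n_1,\dots,n_k\ge1}(n_1+\dots+n_k-1)!\;p(n_1,\dots,n_k)\prod_{i=1}^k\frac{x_{n_i}}{n_i!}.
\]
By \eqref{eq:main} it equals $\theta\int_0^\infty e^t\,\tilde m(t)\,dt$, where
\[
\tilde m(t)=\sum_{k\ge1}\frac{\theta^{k-1}}{k!}\sum_\tau\int\prod_{i=1}^k\Big(\sum_{b\ge1}\frac{x_b}{b!}\,h_b\big((t_j)_{j\to i};t_i\big)\Big).
\]
In this expression the root of $\tau$ has age $t$, and the other ages are integrated subject to the constraints of $\Delta_\tau$.

A rooted labeled tree consists of a root and an unordered set of rooted labeled trees. The exponential formula and \eqref{eq:hint} give
\begin{align*}
\tilde m(t)&=\sum_{b\ge1}\frac{x_b}{b!}\sum_{\ell\ge0}\frac{\theta^\ell}{\ell!}\int_{[0,t]^\ell}h_b(s_1,\dots,s_\ell;t)\prod_{l=1}^\ell\tilde m(s_l)\,ds_l\\
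&=\sum_{b\ge1}\frac{x_b}{b!}\int_{\cT_{b,t}}W(F)\exp\Big(\theta\int_0^t\tilde m(s)N_F(s)\,ds\Big)\,dF .
\end{align*}
Each coefficient involves only finitely many terms, because $\tilde m$ has no constant term. Let $\psi_t$ be the series of Lemma \ref{le:flow} (i) with $\gamma=\theta\tilde m$. The last line says that $\tilde m(t)=\sum_bx_b[z^b]\psi_t$, so the pair $(\psi,\tilde m)$ solves \eqref{eq:psi}. Uniqueness was shown in Section \ref{sec:comp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:K}]
Substitute $x_b=xy^b$ in Theorem \ref{th:gf} and put $\chi_t(y)=\psi_t(y)$. Then $m(t)=x\chi_t(y)$, so that $\partial_t\chi_t=-w_x(\chi_t)$ and $\chi_0=y$. All coefficients in $y$ are polynomials in $x$. We may thus divide \eqref{eq:gf} by $x$, and we get
\[
U(y):=\sum_{n\ge1}\E\big[x^{K_n-1}\big]\frac{y^n}n=\theta\int_0^\infty e^t\chi_t(y)\,dt .
\]
The equation for $\chi$ is autonomous, so $w_x(y)\,\partial_y\chi_t=-\partial_t\chi_t$. By Section \ref{sec:comp}, each coefficient of $\chi_t$ is $O(e^{-(1+\theta)t})$. Integration by parts yields
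\begin{equation}\label{eq:U}
w_x(y)\,U'(y)=U(y)+\theta y .
\end{equation}

The series $U$ converges in the unit disc. The function $V=w_xU'$ satisfies
\begin{equation}\label{eq:V}
V'=\frac V{w_x}+\theta,\qquad V(y)=O(y)\quad\text{as }y\to0 .
\end{equation}
On $(0,1)$ we have $w_x>0$, and $w_x(y)=(1+\theta)y+O(y^2)$. Hence the nonzero solutions of the homogeneous equation are of exact order $y^{1/(1+\theta)}$ at $0$, and \eqref{eq:V} has at most one solution. The function $w_xR_x$ from \eqref{eq:R} is a solution. So $U'=R_x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spec}]
In the infinite sample, color the allele of individual $1$ red, and color every other allele red independently with probability $x\in[0,1)$. The colors of the individuals $2,3,\dots$ are exchangeable. Let $\nu_x$ be the law of the frequency of red. By de Finetti's theorem, $\int u^{n-1}\nu_x(du)=\E[x^{K_n-1}]$. Thus
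\[
U'(z)=\int_{[0,1]}\frac{\nu_x(du)}{1-uz}
\]
is holomorphic outside $[1,\infty)$, and \eqref{eq:U} and the differential equation in \eqref{eq:V} persist there.

We first show that $w_x$ has no zero in the closed upper half-plane other than $0$. Outside $[1,\infty)$ we have
\[
\frac{w_x(z)}z=1+\theta-\theta xz-\int_0^1\frac{(1-r)z}{1-rz}\,dr .
\]
For $\im z>0$ this has negative imaginary part. For real $z\le1$ we have $w_x(z)/z\ge\theta(1-xz)>0$. For $z>1$ the boundary value from above is the one defined before the corollary, and its imaginary part is $-\pi(z-1)$.

So $1/w_x$ is continuous on the closed upper half-plane minus the origin. Solving \eqref{eq:V} by variation of constants from the point $1/2$, we see that $V$ and $U'$ extend continuously to this set. By Cauchy's theorem the integrals may be taken along the real axis, so the boundary value of $U'$ at $z>0$ is $R_x(z)$. The Stieltjes inversion formula now shows that on $(0,1]$
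\[
\nu_x(du)=\frac{\im R_x(1/u)}{\pi u}\,du .
\]
For $z<0$ we have $0<U'(z)\le1$, so \eqref{eq:U} gives $U'(z)\le(1+\theta)|z|/|w_x(z)|$. This tends to $0$ as $z\to-\infty$, whence $\nu_x(\{0\})=0$.

(i) The set $[b]$ is an allele of the sample $[n]$ with probability $\int u^{b-1}(1-u)^{n-b}\nu_0(du)$. The claim follows by exchangeability.

(ii) Let $x=0$ and $z=1+\delta$ with $\delta\downarrow0$. Then $w(z)\to\theta$ and $\im(1/w(z))\sim\pi\delta/\theta^2$. Since $V(1)=\theta^2c$ is real, \eqref{eq:V} gives $\im V(z)=O(\delta^2)$. Hence $\im R_0(z)=\im(V(z)/w(z))\sim\pi c\,\delta$, which is the statement about $\Phi$. The asymptotics of $p(n)=\int_0^1u^n\Phi(u)\,du$ follow, because the part of the integral away from $1$ is exponentially small.

(iii) The equilibrium frequency $X$ satisfies $\E[X^n]=\E[x^{K_n}]$, since the alleles of a sample receive independent types. Therefore $u\,\P(X\in du)=x\,\nu_x(du)$. This gives the density and $\P(X=1)=0$. Exchanging the two types gives $\P(X=0)=0$.
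\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nonhol}]
We follow the principle used in \cite{FGS}, that solutions of linear differential equations have a restricted form near a singularity. If such a recurrence existed, then $R=R_0$ would satisfy a nontrivial homogeneous linear differential equation with polynomial coefficients \cite{St}. Put $u=1-z$. By \cite[Chapter 4, Section 1]{CL}, near $u=0$ we would then have a finite expansion
\[
R=\sum_\lambda\sum_{a\ge0}u^\lambda(\log u)^a\,G_{\lambda,a}(u).
\]
Here the $G_{\lambda,a}$ are single-valued and holomorphic in a punctured disc, and the exponents $\lambda$ are distinct modulo $\mathbb Z$. The functions $u^\lambda(\log u)^a$ are linearly independent over such coefficients, as one sees by continuing around $u=0$.

On the other hand, \eqref{eq:V} says that $\partial_z(wR)=R+\theta$. In the variable $u$ this reads
\begin{equation}\label{eq:Ru}
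\log u\;\partial_u(uR)-\theta\,\partial_u\big((1-u)R\big)=\theta .
\end{equation}
The operator on the left preserves each class of exponents modulo $\mathbb Z$. So the part of $R$ with integer exponents also solves \eqref{eq:Ru}, and in particular it is not zero. Write it as $\sum_{a=0}^dG_a(u)(\log u)^a$ with $G_d\ne0$, and put $G_{-1}=0$.

The coefficient of $(\log u)^{d+1}$ in \eqref{eq:Ru} gives $(uG_d)'=0$. Thus $G_d=C/u$ with a constant $C\ne0$. The coefficient of $(\log u)^d$ gives
\[
(uG_{d-1})'+\frac{dC}u+\frac{\theta C}{u^2}=\theta\,\mathbf 1_{\{d=0\}} .
\]
The derivative of a single-valued function has no residue, so $dC=0$ and $d=0$. But then the identity becomes $\theta C/u^2=\theta$, which is impossible.
\end{proof}

\section{Proofs of Section \ref{sec:sites}}\label{sec:proofs4}

\begin{proof}[Proof of Theorem \ref{th:sites}]
Prolong the genealogy above its root up to the first mutation, and let $t$ be the height of that mutation. It is carried by the whole sample, which explains the convention $M_{[n]}=1$. We obtain a single tree $F$ of height $t$ with $S=\sum_{B\in\cB}M_B$ mutations, one of them at its top.

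Given the tree, the mutations form a Poisson process. By Lemma \ref{le:forest} with $r=1$, the marked tree has the density
\[
\frac{e^t}{(n-1)!}\,\theta^S\,W(F)
\]
with respect to $dt\,dF$ and Lebesgue measure on the unordered positions of the other mutations. Apart from the prefactor $e^t/(n-1)!$, this density is a product of local weights. There is a factor $\theta$ for each mutation, a factor $(c_v-2)!$ for each merger, and a factor $e^{-(1+\theta)l}$ for each piece of lineage of length $l$.

For $B\in\cB$, the $M_B$ mutations carried by $B$ lie on one branch. Consider the marked trees with leaf set $B$ that carry exactly the mutations prescribed for the subsets of $B$, and that end at the oldest mutation of $B$, at height $t$. Let $\tilde g_B(t)$ be their total weight. The probability of the data is then $\int_0^\infty e^t\,\tilde g_{[n]}(t)\,dt/(n-1)!$. We show by induction along the gene tree that $\tilde g_B=g_B$.

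Let $\tilde q_B(t)$ be the total weight of the part lying strictly below the youngest mutation of $B$, when this mutation has height $t$. The $M_B$ mutations of $B$ are separated by $M_B-1$ pieces of a single lineage. Hence
\[
\tilde g_B=\theta^{M_B}J^{M_B-1}\tilde q_B .
\]
From that lower part, remove for each child $C$ everything up to and including the oldest mutation of $C$. What remains is a tree without mutations. It has $n_B$ labeled leaves at height $0$. It also has one leaf for each child $C$, at an arbitrary height $s$, and by the induction hypothesis this leaf has the weight $g_C(s)\,ds$. Conversely, every such tree, completed with the removed subtrees, produces exactly the prescribed mutations.

Let $\tilde u_t$ be the exponential generating function of mutation-free trees of height $t$ with leaves of these kinds. Here $z$ marks the leaves at height $0$, and $\eps_C$ marks the leaves of kind $C$. Such a tree is a single lineage starting at height $0$, or a single lineage starting at a leaf of some kind $C$, or it has a highest merger. As in the proof of Lemma \ref{le:flow}, this gives
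\[
\tilde u=ze^{-(1+\theta)t}+J\Big(\sum_C\eps_Cg_C+Q(\tilde u)\Big),
\]
which is \eqref{eq:uint}. Its solution is unique, so $\tilde u=u$. The trees we need have $n_B$ leaves at height $0$ and exactly one leaf of each kind $C$. Thus $\tilde q_B=q_B$ by \eqref{eq:g}, and $\tilde g_B=g_B$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AMO} R.~R. Albuquerque, A.~M.~S. Mac\^edo and R. Ospina. Allelic partitions of $\Lambda$-coalescents given the number of alleles: sufficiency and Gibbs rigidity. arXiv:2611.30994 (2026).
\bibitem{Bar} A.~I. Barvinok. Two algorithmic results for the traveling salesman problem. \textit{Math. Oper. Res.} 21 (1996).
\bibitem{Bas} A.-L. Basdevant. Ruelle's probability cascades seen as a fragmentation process. \textit{Markov Process. Related Fields} 12 (2006).
\bibitem{BG} A.-L. Basdevant and C. Goldschmidt. Asymptotics of the allele frequency spectrum associated with the Bolthausen-Sznitman coalescent. \textit{Electron. J. Probab.} 13 (2008).
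\bibitem{BBL} J. Berestycki, N. Berestycki and V. Limic. Asymptotic sampling formulae for $\Lambda$-coalescents. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} 50 (2014).
\bibitem{BBS} J. Berestycki, N. Berestycki and J. Schweinsberg. Beta-coalescents and continuous stable random trees. \textit{Ann. Probab.} 35 (2007).
\bibitem{BLG} J. Bertoin and J.-F. Le Gall. The Bolthausen-Sznitman coalescent and the genealogy of continuous-state branching processes. \textit{Probab. Theory Related Fields} 117 (2000).
\bibitem{BB} M. Birkner and J. Blath. Computing likelihoods for coalescents with multiple collisions in the infinitely many sites model. \textit{J. Math. Biol.} 57 (2008).
\bibitem{BBSt} M. Birkner, J. Blath and M. Steinr\"ucken. Importance sampling for Lambda-coalescents in the infinitely many sites model. \textit{Theor. Popul. Biol.} 79 (2011).
\bibitem{BS} E. Bolthausen and A.-S. Sznitman. On Ruelle's probability cascades and an abstract cavity method. \textit{Comm. Math. Phys.} 197 (1998).
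\bibitem{CL} E.~A. Coddington and N. Levinson. \textit{Theory of Ordinary Differential Equations}. McGraw-Hill, 1955.
\bibitem{CM} F. Cordero and M. M\"ohle. On the stationary distribution of the block counting process for population models with mutation and selection. \textit{J. Math. Anal. Appl.} 474 (2019).
\bibitem{DGP} R. Dong, A. Gnedin and J. Pitman. Exchangeable partitions derived from Markovian coalescents. \textit{Ann. Appl. Probab.} 17 (2007).
\bibitem{DIMR} M. Drmota, A. Iksanov, M. M\"ohle and U. R\"osler. Asymptotic results concerning the total branch length of the Bolthausen-Sznitman coalescent. \textit{Stochastic Process. Appl.} 117 (2007).
\bibitem{EG} S.~N. Ethier and R.~C. Griffiths. The infinitely-many-sites model as a measure-valued diffusion. \textit{Ann. Probab.} 15 (1987).
\bibitem{Ew} W.~J. Ewens. The sampling theory of selectively neutral alleles. \textit{Theor. Popul. Biol.} 3 (1972).
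\bibitem{Fe} J. Felsenstein. Evolutionary trees from DNA sequences: a maximum likelihood approach. \textit{J. Mol. Evol.} 17 (1981).
\bibitem{FGS} P. Flajolet, S. Gerhold and B. Salvy. On the non-holonomic character of logarithms, powers, and the $n$th prime function. \textit{Electron. J. Combin.} 11(2) (2005).
\bibitem{GM} C. Goldschmidt and J.~B. Martin. Random recursive trees and the Bolthausen-Sznitman coalescent. \textit{Electron. J. Probab.} 10 (2005).
\bibitem{GT} R.~C. Griffiths and S. Tavar\'e. Ancestral inference in population genetics. \textit{Statist. Sci.} 9 (1994).
\bibitem{KSW} G. Kersting, A. Siri-J\'egousse and A.~H. Wences. Site frequency spectrum of the Bolthausen-Sznitman coalescent. arXiv:1910.01732 (2019).
\bibitem{KC} M. Kimura and J.~F. Crow. The number of alleles that can be maintained in a finite population. \textit{Genetics} 49 (1964).
\bibitem{Mo} M. M\"ohle. On sampling distributions for coalescent processes with simultaneous multiple collisions. \textit{Bernoulli} 12 (2006).
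\bibitem{NH} R.~A. Neher and O. Hallatschek. Genealogies of rapidly adapting populations. \textit{Proc. Natl. Acad. Sci. USA} 110 (2013).
\bibitem{Pi} J. Pitman. Coalescents with multiple collisions. \textit{Ann. Probab.} 27 (1999).
\bibitem{Sch} J. Schweinsberg. Rigorous results for a population model with selection II: genealogy of the population. \textit{Electron. J. Probab.} 22 (2017).
\bibitem{St} R.~P. Stanley. Differentiably finite power series. \textit{European J. Combin.} 1 (1980).
\bibitem{WZ} H.~S. Wilf and D. Zeilberger. An algorithmic proof theory for hypergeometric (ordinary and ``$q$'') multisum/integral identities. \textit{Invent. Math.} 108 (1992).
\bibitem{Wu} Y. Wu. Exact computation of coalescent likelihood for panmictic and subdivided populations under the infinite sites model. \textit{IEEE/ACM Trans. Comput. Biol. Bioinform.} 7 (2010).
\end{thebibliography}

\end{document}
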